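\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\paragraph#1{\vspace{0.25em}\noindent {\bf #1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Almost Optimal Gossip in Every Stable\\ Smartphone Peer-to-Peer Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how closely a distributed gossip algorithm in the {\em mobile telephone model} can approach the best schedule for the network in which it runs. Existing algorithms are nearly optimal for the worst graph of a given vertex expansion, or when every node starts with a message. In general, however, their guarantees exceed the optimum by a polynomial factor, even for a single message. We give a randomized algorithm that, on {\em every} stable $n$-node topology and for {\em every} placement of any number $k$ of messages, finishes in $\OPT\cdot 2^{O(\sqrt{\log n\log\log n})}$ rounds. Here $\OPT$ is the length of the best schedule computed offline with full knowledge of the input. For every fixed $\epsilon>0$, the same algorithm finishes in $(\OPT+kn^{\epsilon})\,\mathrm{polylog}(n)$ rounds. It uses one advertising bit and private randomness, and it knows only an upper bound on $n$. The main step is a distributed construction of a spanning tree whose degree and depth are both almost optimal, in time almost proportional to the depth. We conclude by showing that no comparable guarantee is possible if the topology can change.
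\end{abstract}

\section{Introduction}

This paper gives a gossip algorithm for the mobile telephone model whose running time, on every stable network and every input, is within a subpolynomial factor of the best schedule for that network and input.

\paragraph{Motivation.}
A phone in a peer-to-peer mesh hears short advertisements from all its neighbors, but exchanges data with few of them at a time. It therefore matters whom the phone serves first, and the right choice can depend on distant parts of the network.

Consider a path of $t$ nodes, each with $t$ extra leaves attached, and one message at an end of the path. If nodes forward along the path before serving their leaves, the message spreads in $2t$ rounds. If each informed node calls a random uninformed neighbor, as in the PPUSH strategy of Ghaffari and Newport~\cite{GN}, the message waits about $t/2$ rounds at each path node, and $\Omega(t^2)$ rounds in total. Bounds based on vertex expansion do not register this loss, because the expansion of the graph is $\Theta(1/t^2)$.

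Newport~\cite{New} proved the first gossip bounds for the model. Dinitz, Halld\'orsson, Newport and Weaver~\cite{DHNW} single out a key question left by the early work: can one algorithm be close to optimal in all topologies? They answer it when every node starts with a message. We address every number of messages, including one.

\paragraph{The Mobile Telephone Model.}
The network is a connected graph, and time is divided into rounds. In a round, each node first shows a $b$-bit tag to all its neighbors. Nodes then form connections, at most one per node, and each connection carries a constant number of messages, called {\em tokens}. Tokens cannot be sent through tags. The topology may change once every $\tau$ rounds, and $\tau=\infty$ means that it is stable.

\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
{\bf Assumptions} & {\bf Algorithm} & {\bf Gossip Round Complexity}\\
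\hline\hline
\multicolumn{3}{|c|}{Earlier Work}\\
\hline
$b=1$, $\tau=\infty$ & CrowdedBin~\cite{New} & $O((k/\alpha)\log^6 n)$\\
$b=O(\log n)$, $\tau=\infty$ & Random diffusion~\cite{NWZ} & $O((k/\alpha)\log n\log^2\Delta)$\\
$b=O(\log n)$, $\tau=\infty$, $k=n$ & Low-degree tree~\cite{DHNW} & $\OPT\cdot\mathrm{polylog}(n)$\\
\hline\hline
\multicolumn{3}{|c|}{This Paper}\\
\hline
$b=1$, $\tau=\infty$ & BackboneTree & $\OPT\cdot 2^{O(\sqrt{\log n\log\log n})}$\\
$b=1$, $\tau=\infty$, fixed $\epsilon>0$ & BackboneTree & $(\OPT+kn^{\epsilon})\,\mathrm{polylog}(n)$\\
any $b$, $\tau=1$ & any & $\OPT\cdot\Omega(n/\log n)$ on some inputs\\
\hline
\end{tabular}
\caption{{\bf Gossip bounds in the mobile telephone model.} Here $n$ is the network size, $k$ the number of tokens, $\alpha$ the vertex expansion, $\Delta$ the maximum degree, and $\OPT$ the length of the best offline schedule for the given input. Upper bounds hold with high probability.}
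\label{fig:results}
\end{figure}

\paragraph{Results.}
Figure~\ref{fig:results} summarizes our bounds. Let $\OPT$ be the number of rounds needed by a central scheduler that knows the graph and the locations of the $k$ tokens. Our algorithm, BackboneTree, uses $b=1$ in a stable network. For every integer $1\le L\le\sqrt{\log n}$, it finishes with high probability in
\[
\big(\OPT+kn^{1/L}\big)\,(\log n)^{O(L)}
\]
rounds (Theorem~\ref{thm:main}). Since $k=O(\OPT)$, a suitable $L$ gives $\OPT\cdot n^{o(1)}$ on every input. In stable networks, then, longer tags, shared randomness and knowledge of the topology together save at most a factor $n^{o(1)}$. Constant $L$ gives a polylogarithmic ratio whenever $\OPT\ge kn^{\epsilon}$. In particular, a single rumor spreads in $(\OPT+n^\epsilon)\,\mathrm{polylog}(n)$ rounds. To our knowledge, no distributed algorithm with small messages was known to have a subpolynomial ratio, even for $k=1$. We do not obtain a polylogarithmic ratio for all inputs, and that question remains open.

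The algorithm sends the tokens over a spanning tree that is both shallow and of low degree. The difficulty is to find such a tree in time close to its depth. Shortest paths may all pass through one node, and after that node is overloaded they may all move to a second one. Counting paths lets us spread the load over many alternatives at once, but its cost grows polynomially with the path length, which we cannot afford.

In Section~\ref{sec:link}, we show that this cost need only depend on the number of {\em new} edges on a path. Edges that have already been selected can be reused without raising any degree. In Section~\ref{sec:backbone}, we select a low-degree subgraph, the {\em backbone}, such that every short path of the network can be rerouted through the backbone and $2^{O(L)}$ of the path's own edges. In particular, this holds for the paths used by the unknown optimal schedule. In Section~\ref{sec:gossip}, we use the backbone to build the tree and spread the tokens. The tree construction (Theorem~\ref{thm:tree}) uses only tags, so it is also an algorithm for the broadcast CONGEST model. In Section~\ref{sec:dynamic}, we show that stability is necessary for guarantees of this kind.

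\paragraph{Related Work.}
The $O((k/\alpha)\log^6n)$ bound of Newport~\cite{New} was improved by logarithmic factors in~\cite{NW,NWZ}, and~\cite{NWZ} shows that some graphs of expansion $\alpha$ need $\Omega(k/\alpha)$ rounds. The closest earlier result is that of~\cite{DHNW} for $k=n$. It uses the distributed minimum degree spanning tree algorithm of Dinitz, Halld\'orsson and Newport~\cite{DHN}, which takes $\tO(D+\sqrt n)$ rounds in a graph of diameter $D$ and does not control the depth of the tree. Both costs are harmless when $\OPT=\Omega(n)$, but either can dominate for smaller $k$.

For $k=1$, computing $\OPT$ is the classical telephone broadcast problem. Ravi~\cite{Ravi} related it to the {\em poise} of a tree, the sum of its diameter and maximum degree, and gave a centralized polylogarithmic approximation. See~\cite{EK,IRRS} for later centralized work. Our last stage follows Ravi's idea of repeatedly pairing up nodes. Distributed algorithms that adapt to the given graph have mainly been studied in models where a node can serve all its neighbors at once~\cite{CHKM,HWZ,EGP}. The bottleneck that concerns us is absent there.

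Our subroutines borrow several ideas. Counting paths to route many of them in parallel appears in~\cite{LPP,HHS}. We use the clustering of Miller, Peng and Xu~\cite{MPX} and adapt the spanner algorithm of Baswana and Sen~\cite{BS}. Making the overloaded nodes of one level the terminals of the next is the idea of the low-degree hierarchy of Duan and Pettie~\cite{DP}. The backbone is closest in spirit to the vertex-capacitated flow shortcuts of Haeupler, Long, Saranurak and Wang~\cite{HLSW}, which have a similar trade-off of $2^{O(L)}$ steps against congestion $n^{O(1/L)}$; see also~\cite{HJLSW,Long}. Those works are existential, sequential or parallel, and rest on length-constrained expanders. Our backbone is a subgraph of the network, and is built by local broadcasts without expander decompositions.

\section{Model and Problem}

We use the model of~\cite{GN,New}. Except in Section~\ref{sec:dynamic}, the topology is a fixed connected graph $G=(V,E)$ with $n\ge2$ nodes. Nodes start together and have unique IDs in $[N]$, for a known bound $N\ge n$. We assume without loss of generality that $N\ge16$ is a power of two. The introduction takes $N$ polynomial in $n$. Logarithms are base $2$, and $\tO$ hides factors $(\log N)^{O(1)}$ whose exponent is an absolute constant.

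In each round, every node picks a tag and sees the IDs and tags of its neighbors. It then either proposes a connection to one neighbor or listens. A listener that receives proposals accepts one of them. Our algorithm never sends two proposals to the same node in a round, so the rule for accepting is irrelevant.

\paragraph{The Gossip Problem.}
There are $k\ge1$ tokens, each initially at one node, and $k$ is unknown. A connection carries at most $c_0$ tokens, for a constant $c_0\ge1$. Gossip is solved once every node has every token. We write $\OPT$ for the least number of rounds in which some sequence of matchings and token transfers solves the given instance.

\paragraph{Spanning Trees.}
The following notion describes what a fast schedule implies about the graph.

\begin{definition}
$G$ is {\em $(h,d)$-spannable} if there is a probability distribution over spanning trees of $G$ of diameter at most $h$, under which every node has expected degree at most $d$.
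\end{definition}

\paragraph{Communicating with Tags.}
With $b=1$ and a stable topology, a node can send a $B$-bit string to all its neighbors in $B$ rounds. A flood for $\ell$ hops, in which each node forwards one $B$-bit value, takes $O(\ell B)$ rounds. So does a broadcast or a convergecast of $B$-bit values in disjoint rooted trees of depth at most $\ell$, since a parent hears all its children at once. Each subroutine below runs for a number of rounds fixed by its parameters, which keeps the nodes synchronized.

\paragraph{Probability Preliminaries.}
{\em With high probability} (w.h.p.) means with failure probability at most $N^{-c}$, where the constant $c$ can be made as large as we wish by adjusting constant factors. All numerical parameters passed to subroutines are polynomial in $N$, and we take union bounds over polynomially many such events without comment. We use one form of the Chernoff bound.

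\begin{theorem}\label{thm:chernoff}
If $Y$ is a sum of independent random variables with values in $[0,p]$, and $y\ge 6E(Y)$, then $\Pr(Y\ge y)\le 2^{-y/p}$.
\end{theorem}

\section{Linking Subroutine}\label{sec:link}

The nodes maintain a growing set $F\subseteq E$ of {\em installed} edges, initially empty. Both endpoints of an edge know whether it is installed. We write $\dist_F$ for distance in $(V,F)$. Our tree will be a subgraph of $F$, so we must keep the degrees in $F$ small.

\begin{definition}
An {\em $(r,s)$-route} is a walk in $G$ with at most $r$ edges, at most $s$ of which (counted with multiplicity) are uninstalled. It is {\em clear of} a node set $X$ if none of its uninstalled edges has an endpoint in $X$.
\end{definition}

Installing more edges preserves both properties. The subroutine of this section connects sources $S$ to targets $T$. It may give up on a source only by exhibiting a small set that obstructs all routes of that source. Here and below, a node set is given or returned by each node knowing whether it is a member.

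\begin{theorem}\label{thm:link}
Let $S,T\subseteq V$ and let $r,s,q$ be positive integers. The subroutine $\mathrm{Link}(S,T,r,s,q)$ runs for $\tO(rs^2)$ rounds, installs edges, and returns a set $X$ that always satisfies $|X|\le|S|/q$. With high probability:
\begin{enumerate}
\item the degree of each node in $F$ grows by $\tO(qs^3)$;
\item every $u\in S$ that, at the start of the call, has an $(r,s)$-route to $T$ clear of the returned set $X$ ends with $\dist_F(u,T)\le\ell(r)$, where $\ell(r)=O(r\log N)$ is a fixed function.
\end{enumerate}
\end{theorem}

\paragraph{Clusters.}
To cross long stretches of installed edges in a single move, we use the clustering of~\cite{MPX}.

\begin{lemma}\label{lem:cover}
For an integer $\rho\ge1$, the nodes can compute in $\tO(\rho)$ rounds $J=O(\log N)$ partitions of $V$ into clusters, each spanned by a rooted tree of installed edges of depth $O(\rho\log N)$. With high probability, any two nodes with $\dist_F(u,v)\le\rho$ share a cluster in some partition.
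\end{lemma}
\begin{proof}
For one partition, each node $x$ draws an exponential variable $Z_x$ with mean $\rho$. It sets $\delta_x=\min\{\lfloor Z_x\rfloor,\delta\}$, where $\delta=\Theta(\rho\log N)$ is large enough that w.h.p.\ the cap has no effect. Node $x$ starts a flood of its ID along $F$ at time $\delta-\delta_x$. Every node adopts and forwards only the first ID to reach it, possibly its own, breaking ties by smallest ID. Thus $v$ joins the center $x$ that maximizes $\delta_x-\dist_F(x,v)$, and the flood defines cluster trees of depth at most $\delta$.

Fix $u$. For all real $a$ we have $\Pr(Z_x>a+3\rho)\ge e^{-3}\Pr(Z_x>a)$. Apply this to each $x$ in the component of $u$, conditioning on the other variables, and sum over $x$. With probability at least $e^{-3}$, the largest value of $Z_x-\dist_F(x,u)$ exceeds all the others by more than $3\rho$. After rounding, the margin still exceeds $2\rho$, so all nodes within distance $\rho$ of $u$ join the same center. Repeat independently $J$ times.
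\end{proof}

\paragraph{The Link Subroutine.}
We may assume $s\le r$, as a route has at most $r$ edges. Set $\rho=\lceil r/s\rceil\le 2r/s$ and $p=4s$, and compute the clusters of Lemma~\ref{lem:cover}. They remain fixed during the call. The set $X$ starts empty. There are two kinds of {\em moves} from a node $v$:
\begin{itemize}
\item an {\em edge move} follows an edge of $G$ whose endpoints are both outside the current set $X$;
\item a {\em cluster move} picks one of the $J$ clusters containing $v$ and goes to any node of that cluster, possibly $v$ itself.
\end{itemize}
A {\em plan} of $u$ is a sequence of exactly $p$ moves from $u$ that ends in $T$. Let $I$ be the least integer with $2^I>((J+1)N)^p$. Then $I=O(s\log N)$, and every node has fewer than $2^I$ plans. Set $\Lambda=4p(I+1)q$.

Initially all nodes of $S$ are {\em waiting}. The {\em load} of a node $v$ is the number of edge moves incident to $v$, summed over all plans of all waiting nodes. For $\theta=2^I,2^{I-1},\dots,1$ in turn, we run a phase with two steps:
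\begin{enumerate}
\item[(a)] Every node with load greater than $\Lambda\theta$ joins $X$.
\item[(b)] Every waiting node that still has at least $\theta$ plans {\em departs}, and stops waiting. It samples a uniformly random plan, and the edges of that plan's edge moves are installed.
\end{enumerate}

To implement a phase, let $a_t(v)$ be the number of sequences of $t$ moves from a waiting node to $v$. Let $z_t(v)$ be the number of sequences of $p-t$ moves from $v$ to $T$, and let $z_t(C)=\sum_{v\in C}z_t(v)$ for a cluster $C$. Then $z_p$ is the indicator of $T$, and
\[
z_t(v)=\sum_{C\ni v}z_{t+1}(C)+\sum_{u\,:\,uv\in E,\ u,v\notin X}z_{t+1}(u).
\]
The $a_t$ satisfy the same recurrence in the forward direction. Node $v$ has $z_0(v)$ plans, and its load is
\[
\sum_{t<p}\ \sum_{u\,:\,uv\in E,\ u,v\notin X}\big(a_t(v)z_{t+1}(u)+a_t(u)z_{t+1}(v)\big).
\]
The nodes compute these numbers layer by layer, before step (a) and again before step (b).

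A uniformly random plan is generated by a walker. At node $v$ after $t$ moves, the walker picks one term of the recurrence for $z_t(v)$ with probability proportional to its value. If the term is a cluster $C$, it then picks $u\in C$ with probability proportional to $z_{t+1}(u)$. To avoid congestion, {\em walkers that are at the same node, or in the same cluster, at the same layer merge} and make a single choice. A node announces its choice with its tag. A cluster learns whether it holds a walker, and makes its choice, by a convergecast. In it, each node reports the total weight of its subtree and one member of the subtree sampled in proportion to weight. The root then broadcasts the result.

\paragraph{Analysis.}
We now verify the stated guarantees.

\begin{proof}[Proof (of Theorem~\ref{thm:link})]
{\em Time.} All counts have $O(s\log N)$ bits. A layer needs a constant number of exchanges with neighbors and of tree operations in each partition, and so takes $\tO(\rho s)=\tO(r)$ rounds. There are $O(p)$ layer computations per phase and $I+1$ phases, for a total of $\tO(rs^2)$.

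{\em Size of $X$.} Plans only disappear as $X$ grows. By step (b) of the previous phase, or by the choice of $I$, every waiting node starts phase $\theta$ with fewer than $2\theta$ plans. A plan contributes at most $2p$ to the total load. Hence at most $4p\theta|S|/(\Lambda\theta)$ nodes join $X$ in the phase, and $|X|\le(I+1)\cdot4p|S|/\Lambda=|S|/q$.

{\em Degrees.} Fix a phase and condition on the execution before its sampling. After step (a), every load is at most $\Lambda\theta$. Suppose first that the walkers never merge and choose independently. A departing node picks each of its plans with probability at most $1/\theta$, so the expected number of chosen edge moves at a node $v$ is at most $\Lambda$. Each walker contributes at most $p$ of them. By Theorem~\ref{thm:chernoff}, w.h.p.\ their number is $O(\Lambda+p\log N)$.

Now couple the merging process to the independent one. At each layer, let each occupied node or cluster copy the choice of the lowest-ID independent walker there. By induction on layers, such a walker exists. Different places copy different walkers, so these choices are independent and correctly distributed given the past. The merging process therefore installs a subset of the edges chosen by the independent walkers. Over all phases, each degree grows by $O(I(\Lambda+p\log N))=\tO(qs^3)$.

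{\em Distances.} Suppose $u\in S$ has an $(r,s)$-route to $T$ that is clear of the final set $X$. Its uninstalled edges give at most $s$ edge moves, which are available in every phase. The rest of the route forms at most $s+1$ stretches of installed edges. Cut these into at most $r/\rho+s+1\le2s+1$ pieces of length at most $\rho$. By Lemma~\ref{lem:cover}, each piece can be replaced by a cluster move. Since $3s+1\le p$, padding with trivial cluster moves gives a plan of $u$ that is available in every phase. So $u$ departs, at the latest when $\theta=1$.

The walker of $u$, merged or not, traces a plan whose edge moves are installed. Each cluster move can be replaced by a path of length $O(\rho\log N)$ in the cluster tree. Thus $\dist_F(u,T)=O(p\rho\log N)=O(r\log N)$.
\end{proof}

\section{Backbone Subroutine}\label{sec:backbone}

Link is efficient only for routes with few uninstalled edges. This section installs a low-degree set of edges after which every short path can be replaced by such a route.

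\begin{definition}
A {\em $(\sigma,s)$-detour} for a path $P$ with $x$ edges is a walk with the same endpoints and at most $\sigma x$ edges. At most $s$ of its edges (counted with multiplicity) are uninstalled, and all of these are edges of $P$.
\end{definition}

The last condition matters because it implies that if $P$ avoids a set $X$, then its detour is clear of $X$. A detour never requires a new edge at a node that $P$ did not visit.

\begin{theorem}\label{thm:backbone}
Let $1\le h\le N$ and $1\le L\le\sqrt{\log N}$ be integers. The subroutine $\mathrm{Backbone}(h,L)$ runs for $h(\log N)^{O(L)}$ rounds. With high probability, it installs $\tO(8^LN^{1/L})$ edges at each node, and afterwards every path of $G$ with at most $h$ edges has a $(\sigma,2^{L+1})$-detour, where $\sigma=(\log N)^{O(L)}$.
\end{theorem}

\subsection{Spanning a Set of Nodes}

Link connects each source to {\em some} target. We first strengthen this so that {\em all} pairs joined by a clear route become close.

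\begin{lemma}\label{lem:span}
Let $K\subseteq V$ and let $r,s,q$ be positive integers. The subroutine $\mathrm{Span}(K,r,s,q)$ runs for $\tO(rs^2)$ rounds, installs edges, and returns a set $X$ with $|X|\le|K|/q$. With high probability, each degree in $F$ grows by $\tO(qs^3)$, and any two nodes of $K$ that are initially joined by an $(r,s)$-route clear of $X$ end at distance at most $\gamma r$ in $F$. Here $\gamma=O(\log^2N)$ is a fixed integer.
\end{lemma}

\paragraph{Discussion: Connecting Before Sampling.}
In the algorithm of Baswana and Sen~\cite{BS}, a node either joins an adjacent sampled cluster or connects to all its adjacent clusters. The second option is cheap because a node with no sampled neighbor has few neighbors. That argument fails here, since Link may obstruct precisely the routes that lead to sampled clusters. We therefore make the connections first and sample afterwards. A selective family of target sets forces each node to reach either many different clusters or all those to which it still has a clear route.

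\paragraph{The Span Subroutine.}
Fix an integer $w=\Theta(\log N)$ with a sufficiently large constant, and write $\ell=\ell(r)$. Let $\mathcal Y$ consist of all residue classes of $[N]$ modulo each of the first $w\log N$ primes, as in~\cite{EGH}. Then $|\mathcal Y|=\tO(1)$, and:
\begin{quote}
$(\ast)$ For every ID $x$ and every set of at most $w$ other IDs, some $Y\in\mathcal Y$ contains $x$ and none of the others.
\end{quote}
Indeed, a positive integer below $N$ has fewer than $\log N$ prime divisors. So one of our primes divides none of the differences between $x$ and the other IDs.

Each node of $K$ creates a {\em label} consisting of its ID and fair coins numbered $0,\dots,w$. Initially all nodes of $K$ are {\em active} and hold their own labels. In stage $i=0,\dots,w$, let $A$ be the set of active nodes, and do the following for each $Y\in\mathcal Y$ in turn:
\begin{enumerate}
\item Let $T$ be the set of active nodes whose current label has its ID in $Y$. Run $\mathrm{Link}(A,T,r,s,q')$, where $q'=q(w+1)|\mathcal Y|$.
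\item Flood the labels held by $T$ along $F$ for $\ell$ hops. Each node keeps and forwards only the first label to reach it, breaking ties by ID. Each active node that is reached {\em records} the label it keeps.
\end{enumerate}
At the end of stage $i$, an active node that recorded during this stage a label whose coin $i$ is heads adopts one such label, the one with the smallest ID. All other active nodes {\em retire}. The returned set $X$ is the union of the sets returned by Link.

\paragraph{Analysis.}
The argument compares the labels of two nodes when the first of them retires.

\begin{proof}[Proof (of Lemma~\ref{lem:span})]
There are $(w+1)|\mathcal Y|=\tO(1)$ calls to Link, so the bounds on time, degrees and $|X|$ follow from Theorem~\ref{thm:link}.

A recorded label is held by an active node within distance $\ell$. By induction, a node active in stage $i$ is within distance $i\ell$ in $F$ of the creator of its label, and coins $0,\dots,i-1$ of that label are heads. With high probability no label has $w+1$ heads, so every node of $K$ retires. The coins numbered $i$ are not consulted until the end of stage $i$, so they are independent of the records made in that stage. A node that records more than $w$ different labels in a stage therefore retires in it with probability at most $2^{-w}$. So w.h.p.\ every node records at most $w$ labels in the stage in which it retires.

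Let $u,v\in K$ be joined by an $(r,s)$-route clear of $X$. By symmetry, assume that $u$ retires in stage $i$ and $v$ is active in that stage. We claim that $u$ records the label of $v$ in stage $i$. If not, $(\ast)$ gives a set $Y$ that contains the ID of this label and the ID of no label recorded by $u$ in the stage. In the call to Link for $Y$ we have $v\in T$, and the route is clear of the set returned by that call. By Theorem~\ref{thm:link}, the subsequent flood reaches $u$. So $u$ records a label with ID in $Y$, a contradiction.

Hence the creator of $v$'s label is within distance $i\ell$ of $v$ and $(i+1)\ell$ of $u$. This gives $\dist_F(u,v)\le(2w+1)\ell=O(r\log^2N)$.
\end{proof}

\subsection{Building the Backbone}

\paragraph{The Backbone Subroutine.}
Let
\[
Q=2\lceil N^{1/L}\rceil,\qquad \sigma_j=(2\gamma)^j,\qquad s_j=2^{j+1}-2,
\]
and let $m=O(\log N)$ be the number of powers of two below $2\sigma_Lh$. Set $B_0=V$. For $j=0,\dots,L-1$, run
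\[
\mathrm{Span}(B_j,\ r,\ s_j+2,\ mQ)\qquad\text{for every power of two } r<2\sigma_jh,
\]
and let $B_{j+1}$ be the union of the returned sets. Note that $B_{j+1}$ need not be contained in $B_j$.

\paragraph{Analysis.}
Each level takes care of the paths that avoid its obstructing nodes.

\begin{lemma}\label{lem:levels}
With high probability, for each $0\le j\le L$ the following holds once $B_j$ has been computed. Every path with at most $h$ edges and no node in $B_j$ has a $(\sigma_j,s_j)$-detour.
\end{lemma}
\begin{proof}
For $j=0$ there is no such path. Assume the claim for $j$, and let $P$ have at most $h$ edges and avoid $B_{j+1}$. If $P$ also avoids $B_j$, we are done. Otherwise, cut $P$ at all its nodes in $B_j$. This gives a prefix, some middle segments, and a suffix. The prefix and suffix may have no edges.

Consider a middle segment with $x$ edges. Its endpoints are in $B_j$ and its inner nodes are not. Keep its first and last edges, and replace the path between them, if there is one, by a $(\sigma_j,s_j)$-detour. The result is a $(\sigma_jx,\,s_j+2)$-route. Its uninstalled edges belong to $P$, so it is clear of $B_{j+1}$. Apply Lemma~\ref{lem:span} to the call with $\sigma_jx\le r<2\sigma_jx$. The endpoints of the segment end at distance at most $\gamma r\le\sigma_{j+1}x$ in $F$. So all middle segments can be replaced by installed edges alone, with stretch $\sigma_{j+1}$.

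If the prefix has an edge, keep its last edge and replace the rest, which avoids $B_j$, by a $(\sigma_j,s_j)$-detour. Treat the suffix symmetrically. The resulting walk has stretch at most $\sigma_{j+1}$. It has at most $2(s_j+1)=s_{j+1}$ uninstalled edges, all from $P$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:backbone})]
Each level makes at most $m$ calls, so $|B_{j+1}|\le|B_j|/Q$. Since $Q^L>N$, the set $B_L$ is empty. Lemma~\ref{lem:levels} then gives the detours, with $\sigma=\sigma_L$. There are at most $Lm=\tO(1)$ calls in total. Each takes $\tO(\sigma_Lh\cdot4^L)$ rounds and raises each degree by $\tO(Q\cdot8^L)$.
\end{proof}

\section{Gossip with $b=1$ and $\tau=\infty$}\label{sec:gossip}

We now combine the subroutines to prove our main result.

\begin{theorem}\label{thm:main}
With high probability, for every integer $1\le L\le\sqrt{\log N}$, the BackboneTree gossip algorithm solves the gossip problem in
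\[
\big(\OPT+kN^{1/L}\big)(\log N)^{O(L)}
\]
rounds when executed with tag length $b=1$ in a network with stability $\tau=\infty$.
\end{theorem}

\subsection{The BackboneTree Gossip Algorithm}

\paragraph{Guessing the Parameters.}
The nodes run one {\em instance} for every triple $(h,d,L)$, where $h$ and $d$ are powers of two in $[1,N]$ and $1\le L\le\sqrt{\log N}$. The $O(\log^3N)$ instances take turns, one round at a time. They keep separate state, including separate sets $F$ and token queues, so an instance with wrong guesses cannot disturb the others. We describe one instance.

\paragraph{Building the Tree.}
Run $\mathrm{Backbone}(h,L)$, and let $\sigma$ be its stretch bound. Set $K=V$ and repeat the following {\em thinning phase} $R=\Theta(\log N)$ times:
\begin{enumerate}
\item Each node of $K$ colors itself red or blue by a fair coin.
\item Run $\mathrm{Link}(\text{blue nodes},\ \text{red nodes},\ \sigma h,\ 2^{L+1},\ 12d)$.
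\item Flood from the red nodes along $F$ for $\ell(\sigma h)$ hops. Every blue node that is reached leaves $K$.
\end{enumerate}
The nodes remaining in $K$ become roots. They grow a breadth-first forest in $F$ to depth $R\cdot\ell(\sigma h)$, and subtree sizes are computed by a convergecast. As in~\cite{ST}, each parent calls the edge to one child with the largest subtree {\em heavy}, and its other child edges {\em light}.

\paragraph{Spreading the Tokens.}
The remaining rounds cycle through eight slot types, one for each choice of
\[
(\text{up or down})\times(\text{even or odd})\times(\text{heavy or light}).
\]
In a slot, each parent whose depth has the given parity proposes to one child. In a heavy slot this is its heavy child. In a light slot it is the next light child in a cyclic order kept separately for each direction. Children have the opposite parity and hear only from their parent, so every proposal succeeds.

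In an up slot, the child sends a token from its own subtree that it has not yet sent up, if it has one. In a down slot, the parent sends the next token of its {\em down queue} that it has not yet sent to this child, if there is one. The down queue of a root lists the tokens in the order in which the root collects them. The down queue of any other node lists the tokens received from its parent.

\subsection{Analysis}

We first extract from an optimal schedule the only property that we need.

\begin{lemma}\label{lem:opt}
$G$ is $(2\,\OPT,\ c_0\OPT/k)$-spannable. In particular, $k\le c_0\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal schedule. For each token, join every node other than its source to the neighbor from which it first receives that token. A node has one connection per round, so reception times strictly increase away from the source. This gives a spanning tree of depth at most $\OPT$. Each edge of this tree at a node $v$ corresponds to a transfer of that token to or from $v$, and $v$ takes part in at most $c_0\OPT$ transfers in total. Now choose one of the $k$ trees uniformly. The last claim holds because every degree in a spanning tree is at least $1$.
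\end{proof}

\begin{theorem}\label{thm:tree}
If $G$ is $(h,d)$-spannable, then w.h.p.\ instance $(h,d,L)$ builds a spanning tree of depth $h(\log N)^{O(L)}$ and maximum degree $\tO(8^L(d+N^{1/L}))$. The construction takes $h(\log N)^{O(L)}$ rounds and uses only tags.
\end{theorem}
\begin{proof}
The bounds on time and degree follow from Theorems~\ref{thm:link} and~\ref{thm:backbone}. A node that leaves $K$ is within distance $\ell(\sigma h)$ in $F$ of a node that stays in that phase. So $K$ never becomes empty, and every node ends within distance $R\cdot\ell(\sigma h)=h(\log N)^{O(L)}$ of $K$. It remains to show that $K$ shrinks to a single node.

Assume that Backbone succeeded, and condition on the execution before a thinning phase that starts with $|K|=\kappa\ge2$. For the analysis only, draw a spanning tree $\mathcal T$ from the distribution that makes $G$ spannable, independently of the phase. Choose $\lfloor\kappa/2\rfloor$ disjoint pairs of nodes in $K$ so as to minimize the total length of the paths in $\mathcal T$ that join them. These paths are edge-disjoint: if two shared an edge, pairing up the endpoints on each side of that edge would reduce the total length. Hence a node $v$ lies on at most $\deg_{\mathcal T}(v)$ of the paths.

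Let $X$ be the set returned by Link in this phase. Consider a pair whose members have different colors and whose path avoids $X$. The path has at most $h$ edges, so its detour is a $(\sigma h,2^{L+1})$-route clear of $X$. Unless Link fails, the blue member leaves $K$. The number of nodes that leave is then at least
\[
\#\{\text{pairs with different colors}\}\ -\ \sum_{v\in X}\deg_{\mathcal T}(v).
\]
The first term has expectation $\lfloor\kappa/2\rfloor/2\ge\kappa/6$. The set $X$ is independent of $\mathcal T$ and always has at most $\kappa/(12d)$ nodes, so the sum has expectation at most $\kappa/12$. Allowing for the small probability that Link fails, at least $\kappa/13$ nodes leave in expectation.

Thus each phase multiplies the expectation of $|K|-1$ by at most $12/13$. By Markov's inequality, after $R$ phases we have $\Pr(|K|\ge2)\le N(12/13)^R$, which is polynomially small.
\end{proof}

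Next we show that depth and degree contribute additively to the spreading time.

\begin{lemma}\label{lem:pipe}
On a spanning tree of depth $H$ and maximum degree $\Delta_T$, the spreading rule solves gossip in $O(H+\Delta_T\log n+k\Delta_T)$ rounds.
\end{lemma}
\begin{proof}
Let $P=8\Delta_T$. Give an edge $e$ weight $P_e=8$ if it is heavy and $P_e=P$ if it is light. Then $e$ is served in each direction at least once in any $P_e$ consecutive rounds. Let $W(v)$ be the largest weight of a downward path from $v$. Subtree sizes at least halve across a light edge, so $W(\mathrm{root})\le8H+P\log n$.

Let $k_v$ be the number of tokens that start in the subtree of $v$, and let $e$ be the edge from $v$ to its parent, if any. We claim that for all $j\ge1$:
\begin{enumerate}
\item[(i)] by round $W(v)+(j-1)P$, node $v$ has collected at least $\min\{j,k_v\}$ of these tokens;
\item[(ii)] by round $W(v)+P_e+(j-1)P$, it has sent at least $\min\{j,k_v\}$ of them up.
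\end{enumerate}
We use induction from the leaves. Statement (i) follows from (ii) for the children of $v$, because $W(u)+P_{uv}\le W(v)$ for each child $u$. For (ii), use induction on $j$. Since $P_e\le P$, by round $W(v)+(j-1)P$ node $v$ has sent $\min\{j-1,k_v\}$ tokens and collected $\min\{j,k_v\}$. One of the next $P_e$ rounds is an up slot for $e$, which proves (ii).

So the root has $j$ tokens by round $W(\mathrm{root})+(j-1)P$, for each $j\le k$. The argument for (ii), applied downward, shows that a node at weighted depth $W'$ has the first $j$ tokens of the root's queue by round $W(\mathrm{root})+W'+(j-1)P$. Take $j=k$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Round the two parameters of Lemma~\ref{lem:opt} up to powers of two. Cap them at $N$, which exceeds the diameter and the degrees of every spanning tree. This gives guesses $h=O(\OPT)$ and $d=O(\OPT/k)$ for which $G$ is $(h,d)$-spannable. By Theorem~\ref{thm:tree} and Lemma~\ref{lem:pipe}, w.h.p.\ instance $(h,d,L)$ solves gossip within
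\[
h(\log N)^{O(L)}+\tO\big(8^L(kd+kN^{1/L})\big)=\big(\OPT+kN^{1/L}\big)(\log N)^{O(L)}
\]
of its own rounds. Interleaving the instances costs a factor $O(\log^3N)$.
\end{proof}

\begin{corollary}
With high probability, BackboneTree solves gossip in $\OPT\cdot2^{O(\sqrt{\log N\log\log N})}$ rounds. For every fixed $\epsilon>0$, it does so in $(\OPT+kN^{\epsilon})(\log N)^{O(1/\epsilon)}$ rounds.
\end{corollary}
\begin{proof}
Take $L=\lceil\sqrt{\log N/\log\log N}\,\rceil$ and use $k\le c_0\OPT$, or take $L=\lceil1/\epsilon\rceil$. Both choices are allowed for all large $N$.
\end{proof}

The same bounds hold if the tokens start in a group $U\subseteq V$ and need only reach $U$, with $\OPT$ defined for this easier task. We start the thinning phases from $K=U$, and in the analysis we replace spanning trees by trees that contain $U$.

\section{Gossip with $\tau=1$}\label{sec:dynamic}

Finally, we show that the assumption of stability cannot be dropped. When the topology changes, the offline scheduler knows the future graphs, and no amount of advertising compensates for this.

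\begin{theorem}
Let $n\ge4$ be a power of two and let $k=1$. For every algorithm and every tag length, there is a dynamic graph with $\tau=1$ and $\OPT=\log n$ on which the algorithm needs at least $n/4$ rounds with probability at least $1-2/(n-1)$.
\end{theorem}
\begin{proof}
Give the source the number $0$, and secretly number the other nodes $1,\dots,n-1$ in uniformly random order. In every round, the graph contains the star centered at $0$. In rounds $r\le\log n$, it also contains the edges $\{i,i+2^{r-1}\}$ for $0\le i<2^{r-1}$. Using these matchings informs every node in $\log n$ rounds. This is optimal, because the number of informed nodes at most doubles in a round.

The first graph is the star whatever the numbering, so the algorithm informs node $1$ or node $3$ in round $1$ with probability at most $2/(n-1)$. Suppose it does not. The only edge outside the star in round $2$ is $\{1,3\}$, so at most three nodes are informed after that round. Hence at most $3n/4$ are informed after round $\log n$. From then on the graph is a star, and at most one node is informed per round. Averaging over the numberings gives a fixed dynamic graph with the stated property.
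\end{proof}

\end{document}
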